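\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tA}{\widetilde{\mathbb{A}}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\U}{\widetilde{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pr}{\mathrm{pr}}

\title{Accessible points rotate as prime ends: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed set, invariant under an orientation--preserving homeomorphism of the half--open annulus, whose complement is again a half--open annulus. Hern\'andez--Corbato proved that, in at least one direction of time, all relatively compact semi--orbits of accessible points of $X$ rotate at the prime end rotation number. We give a short proof, based on the fact that two paths in a half--plane with alternating endpoints on the boundary must meet.
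\end{abstract}

\maketitle

\section{Introduction}

Carath\'eodory's theory \cite{caratheodory} turns a simply connected proper domain of the plane into a closed disk by attaching a circle of \emph{prime ends}. A homeomorphism that preserves the domain acts on this circle, and so acquires a rotation number. The true boundary of the domain may be far more complicated than a circle. The two boundaries communicate through the \emph{accessible} points, those at which an arc from the domain lands, because every such arc also converges to a prime end.

In the annulus, orbits have rotation numbers of their own, and one can ask how these compare with the rotation of the prime ends. For accessible periodic points the question goes back to Cartwright and Littlewood \cite{cartwright}; see also Alligood and Yorke \cite{yorke}. Matsumoto \cite{matsumoto} showed that the prime end rotation numbers of an invariant annular continuum lie in its rotation interval, and an elementary proof appears in \cite{nagoya}. An individual accessible point can nevertheless have a different forward rotation number, or none at all, as happens in the rotational horseshoe \cite[Section 6]{HC}. The main theorem of Hern\'andez--Corbato \cite{HC} says that such behavior is confined to one direction of time.

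Write $\A=S^1\times(-\infty,0]$ and $\tA=\R\times(-\infty,0]$, and let $(\cdot)_1$ be the first coordinate in $\tA$. A semi--orbit in $\tA$ is called \emph{bounded} if its projection to $\A$ is relatively compact.

\begin{theorem}[{\cite[Theorem 1]{HC}}]\label{thm:main}
Let $f$ be an orientation--preserving homeomorphism of $\A$ and let $X=f(X)$ be a non--empty closed set with $\A\setminus X$ homeomorphic to $\A$. Let $F$ and $\X$ be lifts of $f$ and $X$ to $\tA$, and let $\rho$ be the prime end rotation number of $F$ in $X$. At least one of the following is true:
\begin{itemize}
\item $\lim_{n\to-\infty}(F^n(p))_1/n=\rho$ for all accessible $p\in\X$ with bounded backward semi--orbit;
\item $\lim_{n\to+\infty}(F^n(q))_1/n=\rho$ for all accessible $q\in\X$ with bounded forward semi--orbit.
\end{itemize}
\end{theorem}

We prove it in the following stronger form, which is obtained in \cite[Section 8]{HC} for points $p$ whose backward semi--orbit is assumed to be bounded.

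\begin{theorem}\label{thm:strong}
If the second alternative of Theorem \ref{thm:main} fails then, for every accessible $p\in\X$, the points $F^n(p)-(n\rho,0)$, $n\le 0$, stay in a compact subset of $\tA$.
\end{theorem}

Dividing the first coordinate by $n$ gives the first alternative, so Theorem \ref{thm:main} follows.

The plan of the proof comes from \cite{HC}. One replaces $F$ by a suitable map $G$, takes a disk $B$ disjoint from $G(B)$ at a limit point of the drifting orbit, and studies the part of $\X$ that cannot be reached without crossing $B$. We call this the \emph{shadow} of $B$. In \cite{HC} the shadow is controlled by ordering the cross--cuts contained in $\partial B$, pushing arcs out of the maximal ones, building an infinite disjoint family of arcs adapted to $B$, and locating $B$ among the regions cut out by their images. A theorem on periodic points, proved with winding numbers, is also invoked.

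We replace all of this by a symmetric statement that involves no dynamics: \emph{far to the left, the shadows of two disjoint path--connected compact sets are nested} (Lemma \ref{lem:nested}). Its proof uses four paths, kept apart by the vertical segments that delimit the fundamental regions of \cite{nagoya}. The first entrance of an orbit into the shadow then decides which way the nesting goes. Lemma \ref{lem:nested} is a relative of the theorem of Ursell and Young \cite{ursell} that any two points in a wing of a prime end are comparable by priority (see also \cite{rempe}). We do not use that theorem, nor any result of \cite{HC} or \cite{nagoya}.

Sections \ref{sec:setting} and \ref{sec:primeends} fix the notation and state the classical facts we need. The proof of Theorem \ref{thm:strong} occupies Sections \ref{sec:shadows} and \ref{sec:drifts}. Section \ref{sec:sublinear} is a complement, which recovers the results of \cite{HC} on sublinear drifts.

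\section{Setting}\label{sec:setting}

We keep the hypotheses of Theorem \ref{thm:main}. Let $\pr\colon\tA\to\A$ be the covering map and $T(x,r)=(x+1,r)$ the generator of its deck group, which commutes with $F$. The open set $U=\A\setminus X$ is homeomorphic to $\A$, so it contains $\partial\A$, and $\U=\tA\setminus\X$ is its universal cover. Conjugation by the reflection $(x,r)\mapsto(-x,r)$ preserves the hypotheses and changes the signs of $(\cdot)_1$ and $\rho$.

We use the following standard consequence of the Jordan curve theorem.
\begin{itemize}
\item[(J)] Two paths in $\tA$ must meet if their endpoints are four distinct points of the line $\partial\tA$ and alternate along it.
\end{itemize}

\section{Theory of prime ends}\label{sec:primeends}

Add to $\A$ its lower end and cap $\partial\A$ with a disk. Then $U$ together with the cap is an open disk in a sphere, omitting more than one point. Prime end theory (see \cite{mather} and \cite[Chapter 2]{pommerenke}) provides two facts.
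\begin{itemize}
\item[(P1)] The prime end compactification $\widehat U=U\sqcup\PP(U)$ is a closed annulus with boundary circles $\partial\A$ and $\PP(U)$, and $f|_U$ extends to a homeomorphism of $\widehat U$.
\item[(P2)] A path $[0,1)\to U$ that converges in $\A$ to a point of $X$ converges in $\widehat U$ to a point of $\PP(U)$.
\end{itemize}

\subsection{Line of prime ends}

The universal cover of $\widehat U$ is $\U\sqcup\LL(U)$, where $\LL(U)$ is a line, and $F|_{\U}$ and $T|_{\U}$ extend to it. By definition, $\rho$ is the rotation number of $F$ on $\LL(U)$, with $T$ as the unit translation.

Let $\sigma\subset\U$ be a vertical segment that descends from $\partial\tA$ to the first point of $\X$ that it meets, with that point removed. We call the segments $T^k(\sigma)$, $k\in\Z$, \emph{walls}. By (P2), the closure of $\pr(\sigma)$ in $\widehat U$ is an arc joining the two boundary circles. By the Schoenflies theorem, some homeomorphism $\widehat U\to S^1\times[0,1]$ takes this arc to $\{1\}\times[0,1]$. Lifting the angular coordinate, with the appropriate sign, gives a continuous function $\phi\colon\U\sqcup\LL(U)\to\R$ such that
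\[
\phi\circ T=\phi+1,\qquad \U\cap\phi^{-1}(k)=T^k(\sigma)\quad(k\in\Z).
\]
It maps each of the lines $\partial\tA$ and $\LL(U)$ homeomorphically onto $\R$, and it is increasing on $\partial\tA$.

\subsection{Lead lines}

A \emph{lead line} is a path $\gamma\colon[0,1]\to\tA$ with $\gamma(0)\in\partial\tA$, $\gamma[0,1)\subset\U$ and \emph{landing point} $\gamma(1)\in\X$. The name is from \cite{HC}, but we do not require $\gamma$ to be injective. Every accessible point is the landing point of a lead line.

Two lead lines represent the same \emph{germ} if they agree on $[t,1]$ for some $t<1$. A germ $g$ has a landing point and, by (P2), a position
\[
\phi(g)=\lim_{t\to1}\phi(\gamma(t))\in\R,
\]
where $\gamma$ is any representative. The maps $F$ and $T$ permute lead lines and germs, and $\phi(Tg)=\phi(g)+1$. The usual estimate for lifts of circle homeomorphisms, applied on $\LL(U)$, reads
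\begin{equation}\label{eq:rot}
|\phi(F^ng)-\phi(g)-n\rho|<1\qquad(n\in\Z).
\end{equation}

\section{Shadows}\label{sec:shadows}

\begin{definition}
The \emph{shadow} $\Sigma(K)$ of a compact set $K\subset\tA$ is the set of germs all of whose representatives meet $K$.
\end{definition}

A germ that lands in $K$ belongs to $\Sigma(K)$. On the other hand, lead lines are compact, so for each germ $g$
\begin{equation}\label{eq:far}
T^{-m}g\notin\Sigma(K)\quad\text{for all large }m.
\end{equation}

Call a representative $\gamma$ of $g$ \emph{straight} if $|\phi(\gamma(t))-\phi(g)|\le1$ for all $t<1$. If $\phi(g)<\phi(g')-2$, then straight representatives of $g$ and $g'$ do not meet in $\U$, and the first starts to the left of the second.

\begin{lemma}\label{lem:straight}
Every germ has a straight representative. If $g\notin\Sigma(K)$ and $\phi(g)$ is below a constant that depends only on $K$, this representative can be chosen disjoint from $K$.
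\end{lemma}

\begin{proof}
Let $j<\phi(g)<k$ be the nearest integers on either side of $\phi(g)$, and let $\gamma$ represent $g$. If $\gamma$ meets neither $T^j(\sigma)$ nor $T^k(\sigma)$, it is straight. Otherwise it meets these walls at a last time $t<1$. Replace $\gamma|_{[0,t]}$ by the vertical descent along the wall from $\partial\tA$ to $\gamma(t)$. The result is straight. It misses $K$ if $\gamma$ and the two walls do, and the walls do when $\phi(g)$ is negative enough.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $K,K'\subset\tA$ be disjoint, compact and path--connected. Then $\phi$ is bounded below on at least one of the sets $\Sigma(K)\setminus\Sigma(K')$ and $\Sigma(K')\setminus\Sigma(K)$.
\end{lemma}

\begin{proof}
Otherwise we can choose $g_1,g_3$ in the first set and $g_2,g_4$ in the second, with $\phi(g_{i+1})<\phi(g_i)-2$ and with $\phi(g_1)$ as negative as we wish. By Lemma \ref{lem:straight} they have straight representatives $\gamma_i$ such that $\gamma_1,\gamma_3$ miss $K'$ and $\gamma_2,\gamma_4$ miss $K$. By the definition of shadow, $\gamma_1,\gamma_3$ meet $K$ and $\gamma_2,\gamma_4$ meet $K'$.

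Stop each $\gamma_i$ at its first point in $K\cup K'$. Join the ends of $\gamma_1$ and $\gamma_3$ inside $K$, and those of $\gamma_2$ and $\gamma_4$ inside $K'$. We obtain two paths, one missing $K'$ and the other missing $K$. Outside $K\cup K'$ they lie in $\U$, where they are disjoint by straightness. Their endpoints alternate on $\partial\tA$, contradicting (J).
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $K\subset\tA$ be compact and path--connected, with $\phi$ unbounded below on $\Sigma(K)$. For every sufficiently negative $k$, the germs $g\notin\Sigma(K)$ with $k\le\phi(g)\le k+1$ all land in one compact subset of $\tA$.
\end{lemma}

\begin{proof}
Fix $g_1\in\Sigma(K)$. Given $k<\phi(g_1)-3$, choose $g_2\in\Sigma(K)$ with $\phi(g_2)<k-2$. Stop straight representatives of $g_1$ and $g_2$ at their first points in $K$ and join their ends inside $K$. This gives a path $P$, contained in some disk $\{|z|<R\}$.

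If $k$ is negative enough, each $g$ in the statement has a straight representative $\gamma$ that misses $K$. Since $P\setminus K\subset\U$, straightness shows that $\gamma$ misses $P$ and starts between the endpoints of $P$. If $|\gamma(1)|\ge R$, we could prolong $\gamma$ to $\partial\tA$ along the circle $\{|z|=|\gamma(1)|\}$, contradicting (J). Hence $|\gamma(1)|<R$.
\end{proof}

\section{Unbounded drifts}\label{sec:drifts}

\begin{proposition}\label{prop:key}
Let $G=T^{-a}F^b$, where $a,b\in\Z$, $b\ge1$ and $a/b\ge\rho$. Suppose that there are an accessible point $q$ and integers $n_i\ge0$, $m_i\to+\infty$ such that $T^{-m_i}G^{n_i}(q)$ converges to a point $z$ with $G(z)\neq z$. Then, for every accessible $p$, the points $F^n(p)-(n\rho,0)$, $n\le0$, stay in a compact set.
\end{proposition}

\begin{proof}
By \eqref{eq:rot} and $a/b\ge\rho$, every germ $g$ satisfies
\begin{equation}\label{eq:left}
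\phi(G^jg)<\phi(g)+1\qquad(j\ge0).
\end{equation}
Take a small closed disk $B$ centered at $z$ with $G(B)\cap B=\emptyset$. Write $\Sigma=\Sigma(B)$, so that $G\Sigma=\Sigma(G(B))$.

\smallskip
\emph{Forward orbits enter the shadow.} Let $g$ be a germ landing at $q$. For large $i$, the germ $T^{-m_i}g$ is outside $\Sigma$ by \eqref{eq:far}, while its $n_i$--th image under $G$ lands in $B$ and so belongs to $\Sigma$. The first of its forward images that belongs to $\Sigma$ lies in $\Sigma\setminus G\Sigma$. By \eqref{eq:left}, its position is less than $\phi(g)-m_i+1$. Thus $\phi$ is unbounded below on $\Sigma\setminus G\Sigma$, and Lemma \ref{lem:nested} gives a lower bound $c$ for $\phi$ on $G\Sigma\setminus\Sigma$. In other words, for every germ $h$,
\begin{equation}\label{eq:trap}
h\notin\Sigma\ \text{ and }\ \phi(h)<c\quad\Longrightarrow\quad G^{-1}h\notin\Sigma.
\end{equation}

\emph{Backward orbits stay out of it.} Let $h$ be a germ landing at $p$. Fix $k<c-2$ so negative that Lemma \ref{lem:bounded} applies to $B$ and that, by \eqref{eq:far}, every translate of $h$ with position less than $k+2$ is outside $\Sigma$. Given $n\ge0$, let $m$ be the integer for which
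\begin{equation}\label{eq:window}
k\le\phi(G^{-n}T^{-m}h)<k+1.
\end{equation}
By \eqref{eq:left}, the germs $G^{-j}T^{-m}h$, $0\le j\le n$, all have position less than $k+2$. The one with $j=0$ is outside $\Sigma$, so by \eqref{eq:trap} they all are. By Lemma \ref{lem:bounded}, the landing point
\[
G^{-n}T^{-m}(p)=F^{-bn}(p)+(an-m,0)
\]
lies in a compact set independent of $n$. By \eqref{eq:rot} and \eqref{eq:window}, $an-m$ differs from $bn\rho$ by a bounded amount. Hence $F^{-bn}(p)+(bn\rho,0)$, $n\ge0$, stays in a compact set. Applying this to the accessible points $p,F^{-1}(p),\dots,F^{-(b-1)}(p)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $q$ be accessible, with bounded forward semi--orbit, and suppose that $(F^n(q))_1/n$ does not tend to $\rho$ as $n\to+\infty$. After a reflection if necessary, there are integers $a$ and $b\ge1$ with
\[
\limsup_{n\to+\infty}\,(F^n(q))_1/n>a/b>\rho.
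\]
Put $G=T^{-a}F^b$. The upper limit is attained along some residue class of $n$ modulo $b$. So, after replacing $q$ by an iterate, the numbers $x_n=(G^n(q))_1$ satisfy $\limsup x_n/n>\delta$ for some $\delta>0$.

The sequence $x_n-n\delta$ is unbounded above, so it exceeds all its earlier terms at infinitely many times $n_i\ge1$. At these times
\[
x_{n_i}>x_0+n_i\delta\qquad\text{and}\qquad x_{n_i}-x_{n_i-1}>\delta.
\]
By the first inequality, $m_i=\lfloor x_{n_i}\rfloor\to+\infty$. As the semi--orbit is bounded, a subsequence of $T^{-m_i}G^{n_i}(q)$ converges to some $z\in\tA$. By the second inequality, $(z)_1-(G^{-1}(z))_1\ge\delta$. Thus $G(z)\ne z$, and Proposition \ref{prop:key} applies.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:strong}.

\section{Sublinear drifts}\label{sec:sublinear}

For completeness we also prove the finer statements collected in \cite[Theorem 2]{HC}. Part (1) is a condensed version of the winding number argument of \cite[Section 7]{HC}. Part (2) follows directly from the previous section.

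\begin{theorem}
Let $p,q\in\X$ be accessible points such that the backward semi--orbit of $p$ and the forward semi--orbit of $q$ are bounded. For $n\ge0$ put
\[
u_n=(F^n(q))_1-n\rho,\qquad v_n=(F^{-n}(p))_1+n\rho.
\]
\begin{enumerate}
\item It is impossible for one of these sequences to tend to $+\infty$ and the other to $-\infty$.
\item Suppose that both sequences are unbounded.
\begin{enumerate}
\item Both are $o(n)$.
\item If $\rho\in\Q$, the projection of each semi--orbit accumulates at a periodic point of rotation number $\rho$.
\item If $\rho\in\Q$ and $|u_n|\to\infty$, all limit points of the projected semi--orbit of $q$ are periodic with rotation number $\rho$. The same holds for $v_n$ and $p$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After a reflection, suppose that $u_n\to+\infty$ and $v_n\to-\infty$. Let $\gamma,\beta$ be straight lead lines landing at $q,p$, with germs $g,h$. Translating $p$, we may assume $\phi(h)>\phi(g)+3$. For large $N$ put $\ell=\lceil N\rho\rceil$ and $w=T^\ell F^{-N}(p)$. For $0\le n\le N$,
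\[
(F^n(q))_1-(F^n(w))_1>u_n-v_{N-n}-1,
\]
and the minimum over $n$ of the right side tends to $+\infty$ with $N$. Lift an isotopy from the identity to $f$ to an isotopy $(F_t)_{0\le t\le1}$ from the identity to $F$, and set $F_{n+t}=F_tF^n$. For $0\le t\le1$, the displacement under $F_t$ is uniformly bounded on the two semi--orbits and their translates. So, for large $N$, $F_t(q)$ is strictly to the right of $F_t(w)$ for all $t\in[0,N]$.

Given a path $\alpha$ starting on $\partial\tA$ and a point $y\notin\alpha\cup\partial\tA$, let $\theta(\alpha,y)$ be the final value of the continuous argument of $\alpha(s)-y$ that starts in $(0,\pi)$. For large $N$ the point $w$ is to the left of all of $\gamma$, so $|\theta(\gamma,w)|<\pi/2$. The function $t\mapsto\theta(F_t\gamma,F_t(w))$ is continuous and has positive cosine on $[0,N]$. Therefore $|\theta(F^N\gamma,T^\ell(p))|<\pi/2$. Since $\U$ is simply connected and omits $T^\ell(p)$, this value does not change if we replace $F^N\gamma$ by a straight representative $\alpha$ of $F^Ng$.

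By \eqref{eq:rot}, $\phi(F^Ng)<\phi(T^\ell h)-2$. Since $u_N\to+\infty$, the point $\alpha(1)$ is to the right of all of $\beta'=T^\ell\beta$ for large $N$. So $\alpha$ and $\beta'$ are disjoint, and $\alpha$ starts to the left of $\beta'$. Let $A(s,t)$ be the continuous argument of $\alpha(s)-\beta'(t)$ with $A(0,0)=\pi$. Both paths start on $\partial\tA$, so $A(0,t)\in[0,\pi]$ and $A(s,0)\in[\pi,2\pi]$. The first inclusion gives $\theta(\alpha,T^\ell(p))=A(1,1)$. The second, together with $\cos A(1,t)>0$, gives $A(1,1)>3\pi/2$. This is a contradiction.

\smallskip
(2) Item (a) is Theorem \ref{thm:strong} applied to $F$ and to $F^{-1}$. For (b) and (c), write $\rho=a/b$ with $b\ge1$, and $G=T^{-a}F^b$. By symmetry in time, it suffices to show that if $|u_{n_i}|\to\infty$ and $\pr(F^{n_i}(q))\to y$, then $G$ fixes a lift $z$ of $y$. After passing to a subsequence and reflecting if necessary, $u_{n_i}\to+\infty$ and $n_i=bl_i+j$ with a fixed $j\in\{0,\dots,b-1\}$. Then $(G^{l_i}F^j(q))_1=u_{n_i}+j\rho\to+\infty$, so $T^{-m_i}G^{l_i}F^j(q)\to z$ for some integers $m_i\to+\infty$. As $v_n$ is unbounded, Proposition \ref{prop:key}, applied to $F^j(q)$, forces $G(z)=z$.
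\end{proof}

\end{document}
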